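\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\qee}{\mbox{\hspace{0.2mm}}\hfill$\triangle$}
\newenvironment{remark}{\begin{rem}\rm}{\qee\end{rem}}
\newenvironment{example}{\begin{ex}\rm}{\qee\end{ex}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathscr O}
\newcommand{\calL}{\mathscr L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fU}{\mathfrak U}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\operatorname{Spec}}
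\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hlog}{H_{\log}}

\begin{document}

\begin{center}
{\large\bf LINEAR FREE DIVISORS WITHOUT \\[5pt] GLOBAL LOGARITHMIC COMPARISON}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
\small {\sc Abstract.} We construct a linear free divisor in $\C^8$ whose global logarithmic forms do not compute the cohomology of its complement. This answers a question left open by Granger, Mond, Nieto-Reyes and Schulze. The divisor belongs to a family in which the comparison first fails in any prescribed degree $m\ge 2$, and which also contains special linear free divisors that are not reductive. The computation treats logarithmic cohomology as the cohomology of a Lie algebra. We also prove that the global comparison always holds in dimension at most five.
\end{quote}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

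\bigskip\section{Introduction}

By a theorem of Grothendieck \cite{Gro}, the cohomology of the complement $U$ of a hypersurface $D\subset\C^n$ is computed by the differential forms with poles of arbitrary order along $D$. For many hypersurfaces logarithmic poles suffice. This is so for normal crossing divisors and, more generally, for locally quasi-homogeneous free divisors \cite{CNM}. Granger, Mond, Nieto-Reyes and Schulze \cite{GMNS} studied the matter for {\em linear} free divisors, those whose logarithmic vector fields have a basis with linear coefficients \cite{BM}. They say that the {\em global logarithmic comparison theorem} (GLCT) holds for $D$ if the global logarithmic forms compute $H^\bullet(U,\C)$. They proved it when the symmetry group of $D$ is reductive, in particular for quiver discriminants, and when $n\le4$. They left open whether it holds for all linear free divisors.

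We show here that it does not. The polynomial
\begin{equation}\label{eight}
x_1x_2\,(x_1x_2z_1+x_2s_1u_1-x_1^2s_2)\,(x_1x_2z_2+x_1s_2u_2-x_2^2s_1)
\end{equation}
defines a linear free divisor in $\C^8$ whose complement has second Betti number $6$, while its second logarithmic cohomology group has dimension $7$.

The cohomology of a locally free Lie algebroid has a description as a derived functor, due to Rinehart \cite{Rin} in the affine case and to Bruzzo \cite{Bru} over schemes. Our tool is the Hochschild-Serre spectral sequence for Lie algebras (see \cite[\S4]{Bru} for a Lie algebroid analogue). For the algebra of linear logarithmic vector fields this separates the cohomology of $U$ from a second factor, which depends only on the unipotent radical of the symmetry group and its weights. The problem is then to find a divisor for which some of these weights add up to zero, without making the defining equation non-reduced. We achieve this by coupling several triangular blocks around a cycle.

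The same construction settles a second question. A linear free divisor is {\em special} if the linear vector fields annihilating its equation are divergence free. De Gregorio, Mond and Sevenheck \cite{dGMS} showed that reductive linear free divisors are special, and left the converse open (see also \cite{GMS}). We give a special linear free divisor in $\C^{10}$ whose symmetry group is solvable and not reductive. Its logarithmic cohomology is nonzero in degree $10$, although its complement is homotopy equivalent to a four-dimensional torus.

The closest earlier result known to us is due to del Valle Rodr\'iguez \cite{dV}, who found a linear free divisor in $\C^5$ for which the {\em local} comparison theorem, a statement about complexes of sheaves, fails. The global statement is weaker, and we prove that it holds whenever $n\le5$, so that no divisor in $\C^5$ can decide it. We do not settle the dimensions $6$ and $7$. The reduction of the GLCT to Lie algebra cohomology is already in \cite{GMNS}, and enveloping algebras were first applied to free divisors by Calder\'on-Moreno \cite{CM}. Other triangular constructions of free divisors can be found in \cite{BC,DP}.

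Section \ref{gen} fixes the terminology. Section \ref{derived} expresses logarithmic cohomology as a derived functor and isolates the obstruction to the GLCT. The counterexamples are constructed in Section \ref{family}, and the positive results are proved in Section \ref{low}.

\bigskip\section{Generalities on linear free divisors}\label{gen}

We write $V=\C^n$ and $R=\C[V]$. A vector field is {\em linear} if its coefficients are linear forms. Such a field is determined by its action on $V^\ast\subset R$, and this identifies the linear vector fields with the Lie algebra $\mathfrak{gl}(V^\ast)$. The Euler field $E$ corresponds to the identity.

\subsection{The logarithmic Lie algebroid}
Let $f\in R$ be reduced, let $D=\{f=0\}$, and let $U=V\setminus D$. A vector field $\delta$ is {\em logarithmic} if $\delta(f)\in(f)$. The logarithmic vector fields form a sheaf $\calL$, which is closed under the bracket. The divisor is {\em free} if $\calL$ is locally free. In that case $\calL$ is a Lie algebroid, with the inclusion in the tangent sheaf as anchor, and its Chevalley-Eilenberg-de Rham complex $\Lambda^\bullet\calL^\ast$ is the complex $\Omega^\bullet(\log D)$ of logarithmic forms \cite{Sai}.

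We shall use Saito's criterion \cite{Sai}: $n$ logarithmic vector fields form a basis of $\calL$ if and only if the determinant of their coefficients is a nonzero constant multiple of $f$. The determinant of any $n$ logarithmic fields is divisible by $f$, because at a smooth point of $D$ they all lie in the tangent space of $D$.

\begin{defin}
A free divisor is {\em linear} if $\calL$ has a global basis of linear vector fields.
\end{defin}

From now on $D$ is a linear free divisor, so that $f$ is homogeneous of degree $n$. The linear logarithmic fields form a Lie algebra $\g$ of dimension $n$, which contains $E$, and $\calL=\cO_V\otimes\g$. It is the Lie algebra of the identity component $G$ of the group of linear automorphisms of $V$ preserving $D$. The orbits of $G$ in the connected set $U$ are open. Hence $U\simeq G/H$ with $H$ finite.

Choose a Levi decomposition $G=G_{\rm red}\ltimes G_u$, and let
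$$\g=\fl\ltimes\fn$$
be the corresponding decomposition of $\g$. The scalars form a central torus of $G$, so $E\in\fl$. If $\g$ is solvable, $\fl$ is the Lie algebra of a maximal torus and we denote it by $\ft$.

\begin{defin}
The divisor $D$ is {\em reductive} if $\fn=0$. It is {\em special} if $\dv\delta=0$ for every $\delta\in\g$ such that $\delta(f)=0$.
\end{defin}

\subsection{The comparison morphism}
We set
$$\Hlog^\bullet(D)=H^\bullet\bigl(\Gamma(V,\Omega^\bullet(\log D))\bigr).$$
It does not matter whether algebraic or holomorphic forms are used (Proposition \ref{ext}). Restriction to $U$ defines the {\em comparison morphism}
$$\kappa\colon\Hlog^\bullet(D)\to H^\bullet(U,\C),$$
and the GLCT is said to hold for $D$ if $\kappa$ is an isomorphism.

\bigskip\section{Logarithmic cohomology as derived functor}\label{derived}

\subsection{The enveloping algebra}
Let $L=R\otimes\g$ be the Lie-Rinehart algebra of algebraic sections of $\calL$, and let $\fU(L)$ be its universal enveloping algebra. Since $L$ is free over $R$, the complex $M\otimes_R\Lambda^\bullet L^\ast$ attached to a $\fU(L)$-module $M$ computes the groups $\Ext^\bullet_{\fU(L)}(R,M)$, that is, the right derived functors of the functor of $L$-invariants (\cite{Rin}, \cite[\S3]{Bru}).

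\begin{prop}\label{ext}
There are isomorphisms
$$\Hlog^\bullet(D)\simeq\Ext^\bullet_{\fU(L)}(R,R)\simeq H^\bullet(\g,R)\simeq H^\bullet(\g,\C).$$
The first group is the same for algebraic and for holomorphic forms.
\end{prop}

\begin{proof}
The complex of algebraic logarithmic forms is $\Lambda^\bullet L^\ast=R\otimes\Lambda^\bullet\g^\ast$. It computes the Ext groups, and it is also the Chevalley-Eilenberg complex of the $\g$-module $R$. This gives the first two isomorphisms.

Since $E$ is central in $\g$, the Lie derivative along $E$ acts on $R_j\otimes\Lambda^\bullet\g^\ast$ as multiplication by $j$, where $R_j$ is the space of homogeneous polynomials of degree $j$. Let $\omega=\sum_j\omega_j$ be a closed logarithmic form, decomposed accordingly. Cartan's formula gives
$$\omega-\omega_0=d\Bigl(\sum_{j>0}\tfrac1j\,\iota_E\,\omega_j\Bigr).$$
The sum converges when $\omega$ has entire coefficients. In both settings, therefore, the direct summand $\Lambda^\bullet\g^\ast$ carries all the cohomology.
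\end{proof}

\subsection{A composition of functors}
The functor of $\g$-invariants is the functor of $\fn$-invariants followed by that of $\fl$-invariants. The spectral sequence of this composition is the Hochschild-Serre spectral sequence \cite{HS}. It leads to the following form of the criterion of \cite{GMNS}.

\begin{thm}\label{factor}
For every linear free divisor the morphism $\kappa$ is surjective, and there is an isomorphism of graded vector spaces
$$\Hlog^\bullet(D)\simeq H^\bullet(U,\C)\otimes H^\bullet(\fn)^{\fl}.$$
In particular, the GLCT holds if and only if $H^q(\fn)^\fl=0$ for all $q>0$.
\end{thm}

\begin{proof}
The second page of the spectral sequence is $E_2^{pq}=H^p(\fl,H^q(\fn))$. The reductive group $G_{\rm red}$ acts completely reducibly on $\Lambda^\bullet\fn^\ast$, and a nontrivial irreducible finite-dimensional $\fl$-module has no cohomology. Thus
$$E_2^{pq}=H^p(\fl)\otimes H^q(\fn)^\fl.$$
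Cocycles of $\fl$ pull back to cocycles of $\g$ under the projection $\g\to\fl$. A class in $H^q(\fn)^\fl$ is represented by an $\fl$-invariant cocycle, whose extension by zero on $\fl$ is a cocycle of $\g$. Products of these cocycles represent all of $E_2$. Hence the spectral sequence degenerates, and $H^\bullet(\g)\simeq H^\bullet(\fl)\otimes H^\bullet(\fn)^\fl$.

Now consider an orbit map $G\to U$. It is a finite covering, whose deck transformations are translations of the connected group $G$. They act trivially on cohomology, so
$$H^\bullet(U,\C)\simeq H^\bullet(G,\C)\simeq H^\bullet(G_{\rm red},\C)\simeq H^\bullet(\fl).$$
The last isomorphism holds because the cohomology of a connected reductive group is computed by invariant forms. The elements of $\Lambda^\bullet\g^\ast$ pull back to the right-invariant forms on $G$. Therefore $\kappa$ is identified with the restriction $H^\bullet(\g)\to H^\bullet(\fl)$, which is surjective because $\fl$ is a retract of $\g$.
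\end{proof}

\subsection{Characters}
Let $f=f_1\cdots f_c$ be the decomposition into irreducible factors. Every $\delta\in\g$ is tangent to each component of $D$ and preserves degrees. So $\delta(f_i)=\chi_i(\delta)f_i$ for a character $\chi_i$ of $\g$. As a logarithmic form, $\chi_i$ is $df_i/f_i$. The next statement is known, see \cite{Pike}.

\begin{lemma}\label{char}
One has $H^1(\fn)^\fl=0$, and $\chi_1,\dots,\chi_c$ form a basis of $H^1(\g)=H^1(\fl)$. Hence $\kappa$ is an isomorphism in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
A character $\chi$ of $\g$ is a closed logarithmic $1$-form, so it has a constant residue $b_i$ along the component $\{f_i=0\}$. The form $\chi-\sum b_i\,df_i/f_i$ is regular outside the singular locus of $D$, hence everywhere. It is invariant under homotheties, so it vanishes. Thus the $\chi_i$ span $H^1(\g)$, and their residues show that they are independent. They vanish on $\fn$, which acts nilpotently on each $R_j$. Since $H^1(\g)=H^1(\fl)\oplus H^1(\fn)^\fl$, the claim follows.
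\end{proof}

\bigskip\section{A cyclic family of linear free divisors}\label{family}

\subsection{The construction}
Fix integers $m\ge2$ and $k\ge1$, and let the index $i$ run through $\Z/m\Z$. Let $V$ be the vector space of dimension $n=m(k+3)$ with coordinates
$$x_i,\quad s_i,\quad u_{i,0},\ u_{i,1},\ \dots,\ u_{i,k}.$$
Consider the rational functions
$$\xi_i=\frac{s_i}{x_i},\qquad \varphi_i=\sum_{j=0}^k u_{i,j}\,\xi_i^{\,j}-x_i\,\xi_{i-1},$$
and clear denominators:
$$f_i=x_{i-1}x_i^k\,\varphi_i=x_{i-1}\sum_{j=0}^k u_{i,j}\,s_i^jx_i^{k-j}-x_i^{k+1}s_{i-1}.$$
We define
$$D_{m,k}=\{f=0\},\qquad f=\prod_{i}x_if_i .$$
For $m=2$ and $k=1$, writing $z_i=u_{i,0}$ and $u_i=u_{i,1}$, we obtain the polynomial \eqref{eight}.

We introduce three kinds of linear vector fields. The first two are
\begin{align*}
\sigma_i&=x_i\,\partial_{s_i}-\sum_{j=1}^k j\,u_{i,j}\,\partial_{u_{i,j-1}}+x_{i+1}\,\partial_{u_{i+1,0}},\\
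\tau_{i,j}&=x_i\,\partial_{u_{i,j}}-s_i\,\partial_{u_{i,j-1}}\qquad(1\le j\le k).
\end{align*}
The third kind consists of the diagonal fields
$$\delta_{a,w}=\sum_i\Bigl(a_i\,x_i\partial_{x_i}+(a_i+w_i)\,s_i\partial_{s_i}
+\sum_{j=0}^k(a_i+w_{i-1}-jw_i)\,u_{i,j}\partial_{u_{i,j}}\Bigr),$$
where $(a,w)\in\C^m\times\C^m$. We regard $a_i$ and $w_i$ as linear coordinates on the space of these fields.

\begin{prop}\label{lfd}
The hypersurface $D_{m,k}$ is a linear free divisor with $2m$ irreducible components, and its complement is isomorphic to $(\C^\ast)^{2m}\times\C^{m(k+1)}$. Its Lie algebra is $\g=\ft\ltimes\fn$, where $\ft$ consists of the fields $\delta_{a,w}$, and $\fn$ has the basis $\{\sigma_i,\tau_{i,j}\}$. The brackets are
\begin{gather*}
[\delta_{a,w},\sigma_i]=-w_i\,\sigma_i,\qquad
[\delta_{a,w},\tau_{i,j}]=-(w_{i-1}-jw_i)\,\tau_{i,j},\\
[\sigma_i,\tau_{i,j}]=(j-1)\,\tau_{i,j-1}\quad(2\le j\le k),
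\end{gather*}
and all the other pairs of these generators commute.
\end{prop}

\begin{proof}
We first check that $f$ is reduced. The polynomial $f_i$ has degree one in $u_{i,0}$, with coefficient $x_{i-1}x_i^k$. It is divisible by neither $x_i$ nor $x_{i-1}$, since
$$f_i\equiv x_{i-1}u_{i,k}s_i^k \pmod{x_i},\qquad f_i\equiv -x_i^{k+1}s_{i-1}\pmod{x_{i-1}}.$$
Here we use that $x_{i-1}\neq x_i$, as $m\ge2$. So $f_i$ is irreducible. It is the only factor of $f$ involving $u_{i,0}$, so the $2m$ factors are distinct. Moreover $\deg f=m(1+(k+2))=n$.

Next, the fields are logarithmic. The $\sigma_i$ and the $\tau_{i,j}$ annihilate all the $x_l$. One has $\sigma_i(\xi_i)=1$ and $\sigma_i(\xi_l)=0$ for $l\ne i$, while $\tau_{i,j}(\xi_l)=0$ for all $l$. Therefore
\begin{align*}
\sigma_i(\varphi_i)&=\sum_{j=1}^k j\,u_{i,j}\xi_i^{\,j-1}-\sum_{j=1}^k j\,u_{i,j}\xi_i^{\,j-1}=0,\\
\sigma_i(\varphi_{i+1})&=x_{i+1}-x_{i+1}\,\sigma_i(\xi_i)=0,\\
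\tau_{i,j}(\varphi_i)&=x_i\xi_i^{\,j}-s_i\xi_i^{\,j-1}=0 .
\end{align*}
The remaining $\varphi_l$ do not involve the variables with respect to which these fields differentiate. Hence $\sigma_i(f)=\tau_{i,j}(f)=0$. For the diagonal fields we have
\begin{equation}\label{weights}
\delta_{a,w}(x_i)=a_ix_i,\qquad \delta_{a,w}(\xi_i)=w_i\xi_i,\qquad \delta_{a,w}(\varphi_i)=(a_i+w_{i-1})\varphi_i,
\end{equation}
so that $f$ is an eigenfunction of each of them.

Choosing a basis of the diagonal fields, we obtain $2m+m+mk=n$ linear logarithmic fields. Their determinant is homogeneous of degree $n$ and divisible by $f$, so it is a constant multiple of $f$. Consider the point where $x_i=u_{i,0}=1$ for all $i$ and the other coordinates vanish. At this point
$$\delta_{a,w}=\sum_i\bigl(a_i\partial_{x_i}+(a_i+w_{i-1})\partial_{u_{i,0}}\bigr),\qquad
\sigma_i=\partial_{s_i}+\partial_{u_{i+1,0}},\qquad \tau_{i,j}=\partial_{u_{i,j}}.$$
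These vectors span the tangent space, so the constant is nonzero. By Saito's criterion $D_{m,k}$ is a linear free divisor, and our fields form a basis of $\g$.

On the open set $\prod x_i\neq0$ the functions $\varphi_i$ can replace the $u_{i,0}$ as coordinates. This gives the description of the complement.

The brackets with $\delta_{a,w}$ are read off from the weights of the coordinates. The coefficients of $\sigma_i$ and $\tau_{i,j}$ involve only $x_i$, $x_{i+1}$, $s_i$ and $u_{i,1},\dots,u_{i,k}$. These functions are annihilated by $\sigma_l$ and $\tau_{l,j}$ for $l\ne i$, so fields with different first index commute. The $\tau_{i,j}$ commute with each other. The field $[\sigma_i,\tau_{i,j}]$ sends $u_{i,j-1}$ to $(j-1)x_i$, sends $u_{i,j-2}$ to $-(j-1)s_i$ if $j\ge2$, and annihilates the other coordinates. This gives the last formula.

Finally, list the coordinates starting with the $x_i$, then the $s_i$, then the $u_{i,j}$ by decreasing $j$. In this order the $\sigma_i$ and $\tau_{i,j}$ are strictly triangular. So $G$ is solvable, they span the Lie algebra of $G_u$, and the diagonal fields form the Lie algebra of a maximal torus.
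\end{proof}

\subsection{The logarithmic cohomology}
The complement of $D_{m,k}$ has Poincar\'e polynomial $(1+q)^{2m}$. We now compute the logarithmic cohomology for $k=1$ and $k=2$.

\begin{thm}\label{main}
For every $m\ge2$ one has
\begin{align*}
\sum_p q^p\dim\Hlog^p(D_{m,1})&=(1+q)^{2m}\,(1+q^{m}),\\
\sum_p q^p\dim\Hlog^p(D_{m,2})&=(1+q)^{2m}\,(1+q^{3m}).
\end{align*}
In particular, the GLCT fails for the linear free divisors $D_{m,1}\subset\C^{4m}$ and $D_{m,2}\subset\C^{5m}$.
\end{thm}

\begin{proof}
By Theorem \ref{factor} it is enough to compute the part of weight zero of $H^\bullet(\fn)$. By Proposition \ref{lfd}, the elements $\sigma_i^\ast$ and $\tau_{i,j}^\ast$ of the dual basis of $\fn^\ast$ have weights $w_i$ and $w_{i-1}-jw_i$, respectively.

Let $k=1$, and write $\tau_i=\tau_{i,1}$. Then $\fn$ is abelian, so $H^\bullet(\fn)=\Lambda^\bullet\fn^\ast$. Consider a monomial in the $\sigma_i^\ast$ and $\tau_i^\ast$ of weight zero. Its weight, evaluated at $w=(1,\dots,1)$, is the number of factors $\sigma_i^\ast$, so there are none. The monomial is therefore $\bigwedge_{i\in S}\tau_i^\ast$ for a subset $S\subset\Z/m\Z$ such that $\sum_{i\in S}(w_{i-1}-w_i)=0$. This equation says that $S$ is invariant under $i\mapsto i-1$. Hence $H^\bullet(\fn)^\ft$ has the basis $\{1,\ \tau_1^\ast\wedge\dots\wedge\tau_m^\ast\}$.

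Let $k=2$. Then $\fn$ is the direct sum of the Heisenberg algebras $\fh_i=\langle\sigma_i,\tau_{i,1},\tau_{i,2}\rangle$, with $[\sigma_i,\tau_{i,2}]=\tau_{i,1}$. So $H^\bullet(\fn)=\bigotimes_iH^\bullet(\fh_i)$. The table lists a basis of $H^\bullet(\fh_i)$. The weight of each class is written as $b\,w_{i-1}-e\,w_i$.
$$
\begin{array}{c|cccccc}
\text{class} & 1&\sigma_i^\ast&\tau_{i,2}^\ast&\sigma_i^\ast\wedge\tau_{i,1}^\ast&\tau_{i,1}^\ast\wedge\tau_{i,2}^\ast&\sigma_i^\ast\wedge\tau_{i,1}^\ast\wedge\tau_{i,2}^\ast\\[2pt] \hline
(b,e)&(0,0)&(0,-1)&(1,2)&(1,0)&(2,3)&(2,2)
\end{array}
$$
A product of classes of types $(b_i,e_i)$ has weight zero if and only if $e_i=b_{i+1}$ for all $i$. Since every $b_i$ lies in $\{0,1,2\}$, this excludes the types $(0,-1)$ and $(2,3)$. In the remaining types $e$ is even, so every $b_i$ is even, and only $(0,0)$ and $(2,2)$ are left. The equations $e_i=b_{i+1}$ then force all the factors to have the same type. Hence $H^\bullet(\fn)^\ft$ is spanned by $1$ and by the top class of $\fn$, which has degree $3m$.
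\end{proof}

By Lemma \ref{char} the comparison cannot fail in degree less than $2$. Every other degree occurs as the first degree of failure.

\begin{cor}\label{degrees}
For every $m\ge2$ there is a linear free divisor for which $\kappa$ is an isomorphism in degrees less than $m$, and is not injective in degree $m$. For every $n\ge8$ there is a linear free divisor in $\C^n$ for which $\kappa$ is not injective in degree $2$.
\end{cor}

\begin{proof}
For the first claim take $D_{m,1}$, and recall that $\kappa$ is surjective. For the second, multiply \eqref{eight} by $n-8$ new variables $y_l$. This adds the central fields $y_l\partial_{y_l}$ to $\ft$, and leaves $H^\bullet(\fn)^\ft$ unchanged.
\end{proof}

\begin{example}
The extra class of the divisor \eqref{eight} can be written down. Let $f_1$ and $f_2$ be the two cubic factors, in the order in which they appear, and put
$$\rho=\frac{x_1f_2}{x_2f_1},\qquad \psi_1=\frac{u_1}{x_1}\,\rho=\frac{u_1f_2}{x_2f_1},\qquad \psi_2=\frac{u_2}{x_2}\,\rho^{-1}=\frac{u_2f_1}{x_1f_2}.$$
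The functions $\psi_1$ and $\psi_2$ are annihilated by $\ft$ and by the $\sigma_i$. Moreover $\tau_1(\psi_1)=\rho$, $\tau_2(\psi_2)=\rho^{-1}$, and $\tau_1(\psi_2)=\tau_2(\psi_1)=0$. So $d\psi_1=\rho\,\tau_1^\ast$ and $d\psi_2=\rho^{-1}\tau_2^\ast$, and
$$d\psi_1\wedge d\psi_2=\tau_1^\ast\wedge\tau_2^\ast .$$
This form is thus logarithmic, and it is visibly exact on $U$. By Theorem \ref{main} it has no logarithmic primitive on $\C^8$.
\end{example}

\subsection{Special divisors that are not reductive}

\begin{thm}\label{special}
For every $m\ge2$ the linear free divisor $D_{m,2}\subset\C^{5m}$ is special and not reductive. Its group is solvable, and $\Hlog^{5m}(D_{m,2})\simeq\C$, while its complement is homotopy equivalent to a torus of real dimension $2m$.
\end{thm}

\begin{proof}
After Proposition \ref{lfd} and Theorem \ref{main}, it remains to see that $D_{m,2}$ is special. We show that $\delta(f)=(\dv\delta)f$ for all $\delta\in\g$. Both sides vanish for $\delta\in\fn$. For $k=2$ we have $f=\prod_ix_i^4\varphi_i$, so \eqref{weights} gives
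$$\delta_{a,w}(f)=\sum_i(5a_i+w_{i-1})\,f .$$
On the other hand,
$$\dv\delta_{a,w}=\sum_i\bigl(a_i+(a_i+w_i)+3(a_i+w_{i-1}-w_i)\bigr)=\sum_i(5a_i+w_i).$$
The two sums over $\Z/m\Z$ agree.
\end{proof}

\bigskip\section{Low dimensions}\label{low}

We return to an arbitrary linear free divisor $D\subset\C^n$, with equation $f=f_1\cdots f_c$ as in Lemma \ref{char}. The symbol $\Sp$ will denote the multiset of eigenvalues of an operator.

\subsection{Two constraints on the Lie algebra}

\begin{lemma}\label{constraints}
{\rm (i)} A linear vector field that normalizes $\g$ belongs to $\g$.

{\rm (ii)} For each $i$ there is $\nu_i\in\g$ such that $\chi_j(\nu_i)=\delta_{ij}$ for all $j$, and
$$\Sp(\nu_i\,|\,V^\ast)\sqcup\{0\}=\Sp(-\ad\nu_i\,|\,\g)\sqcup\{1\}.$$
\end{lemma}

\begin{proof}
(i) The flow of such a field preserves $\g$. Hence it preserves $D$, which is the locus where $\g$ does not span the tangent space.

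(ii) Let $p$ be a smooth point of $D$ lying on $\{f_i=0\}$, and complete $f_i$ to local coordinates at $p$. The local logarithmic field $f_i\partial_{f_i}$ is a section of $\cO_V\otimes\g$. Let $\nu_i\in\g$ be its value in the fibre at $p$. Then $\nu_i$ vanishes at $p$ as a vector field, and pairing with $df_j/f_j$ gives $\chi_j(\nu_i)=\delta_{ij}$. Since $\g$ generates $\calL$, evaluation at $p$ yields an exact sequence
$$0\to\C\nu_i\to\g\to T_pV\to T_pV/T_pD\to0,$$
which is equivariant for $-[\nu_i,\,\cdot\,]$. The eigenvalues of this operator on $T_pV$ are those of $\nu_i$ on $V^\ast$. Its eigenvalue on the normal line is $1$, because $\nu_i(f_i)=f_i$.
\end{proof}

When $\g$ is solvable we call {\em roots} the weights of $\ft$ on $\fn^\ast$, counted with multiplicity. In this case $\dim\ft=c$ by Lemma \ref{char}. The eigenvalues of an element of $\g$, both on $V^\ast$ and on $\g$, depend only on its class in $\g/\fn\simeq\ft$.

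\begin{prop}\label{two}
If $\g$ is solvable and $D$ has at most two irreducible components, the GLCT holds for $D$.
\end{prop}

\begin{proof}
If $c=1$, then $\ft=\C E$ is central. So $H^1(\fn)=H^1(\fn)^\ft=0$, and the nilpotent Lie algebra $\fn$ is zero.

Let $c=2$. By Lie's theorem $\g$ preserves a hyperplane, which must be contained in $D$. So we may assume that $\deg f_1=1$ and $\deg f_2=n-1$. Then
$$\nu_1-E\equiv-(n-1)\nu_2\pmod{\fn}.$$
In the group ring of $(\C,+)$, put $P=\sum_\lambda q^{\lambda}$, where $\lambda$ runs through $\Sp(\nu_1\,|\,V^\ast)$, and $A=\sum_\alpha q^{\alpha(\nu_1)}$, where $\alpha$ runs through the roots. Lemma \ref{constraints}(ii), applied to $\nu_1$ and to $\nu_2$, gives
$$P=A+1+q,\qquad q^{-1}P=A+1+q^{1-n}.$$
The group ring is a domain. Subtracting, we find $P=q+1+q^{-1}+\dots+q^{2-n}$, and so $A=q^{-1}+\dots+q^{2-n}$. Every root is therefore negative on $\nu_1$, and $\Lambda^p\fn^\ast$ has no vector of weight zero for $p>0$. We conclude by Theorem \ref{factor}.
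\end{proof}

\subsection{Dimension at most five}
The following extends the case $n\le4$, which was obtained in \cite{GMNS} from a classification.

\begin{thm}\label{five}
The GLCT holds for every linear free divisor in $\C^n$ with $n\le5$.
\end{thm}

\begin{proof}
If $\dim\fn\le1$, the result follows from Theorem \ref{factor} and Lemma \ref{char}. This covers the case where $\g$ is not solvable, since $\fl$ then contains $E$ and a copy of $\mathfrak{sl}_2$. If $\g$ is solvable, $\dim\fn=n-c$. In view of Proposition \ref{two}, the only case left is $n=5$, $c=3$.

In this case $\fn$ is nilpotent of dimension $2$, hence abelian, and its two weights are nonzero by Lemma \ref{char}. So the GLCT holds unless they are opposite. Assume that $\fn$ is spanned by operators $X$ and $Y$ on $V^\ast$, of weights $\alpha$ and $-\alpha$. Every element of $\g$ then acts on $X$ and on $Y$ with opposite eigenvalues. We shall construct an operator $h$ which commutes with $\ft$ and satisfies
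\begin{equation}\label{grading}
[h,X]=X,\qquad [h,Y]=0.
\end{equation}
By Lemma \ref{constraints}(i) it belongs to $\g$, and this is a contradiction.

The operator $XY=YX$ commutes with $\g$, so it lies in $\g$ by Lemma \ref{constraints}(i). It has weight zero, so it lies in $\ft$. Being nilpotent, it vanishes. Let $W_\lambda$ denote the weight spaces of $\ft$ in $V^\ast$, and consider the pairs of maps
$$X\colon W_\lambda\to W_{\lambda+\alpha},\qquad Y\colon W_{\lambda+\alpha}\to W_\lambda .$$

Suppose first that in each pair at least one map is zero. Choose numbers $h_\lambda$ such that $h_{\lambda+\alpha}-h_\lambda$ equals $1$ if $X|_{W_\lambda}\ne0$, and equals $0$ otherwise. This can be done separately along each $\alpha$-string. The operator acting on $W_\lambda$ as the scalar $h_\lambda$ satisfies \eqref{grading}.

Suppose now that $Xe\neq0$ and $Ye'\ne0$ for some $e\in W_\lambda$ and $e'\in W_{\lambda+\alpha}$. Since $XY=YX=0$, the vectors $e,Ye'\in W_\lambda$ are independent, and so are $e',Xe\in W_{\lambda+\alpha}$. The three-dimensional algebra $\ft$ acts faithfully, so there is a weight $\mu$ outside the span of $\lambda$ and $\alpha$. These four vectors, together with a nonzero vector of $W_\mu$, form a basis of $V^\ast$. In this basis $X$ annihilates every vector except $e$, and $Y$ annihilates every vector except $e'$. The operator that fixes $Xe$ and annihilates the other four basis vectors satisfies \eqref{grading}.
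\end{proof}

\begin{remark}
By Theorem \ref{five} and Corollary \ref{degrees}, the least dimension in which the GLCT fails for a linear free divisor is $6$, $7$ or $8$. We do not know which.
\end{remark}

\bigskip
\frenchspacing
\begin{thebibliography}{99}

\bibitem{Bru} U. Bruzzo, {\em Lie algebroid cohomology as a derived functor}, J. Algebra {\bf 483} (2017), 245--261.

\bibitem{BC} R.-O. Buchweitz and A. Conca, {\em New free divisors from old}, J. Commut. Algebra {\bf 5} (2013), 17--47.

\bibitem{BM} R.-O. Buchweitz and D. Mond, {\em Linear free divisors and quiver representations}, in: Singularities and computer algebra, London Math. Soc. Lecture Note Ser. {\bf 324}, Cambridge Univ. Press, 2006, 41--77.

\bibitem{CM} F. J. Calder\'on-Moreno, {\em Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 32} (1999), 701--714.

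\bibitem{CNM} F. J. Castro-Jim\'enez, L. Narv\'aez-Macarro and D. Mond, {\em Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. {\bf 348} (1996), 3037--3049.

\bibitem{DP} J. Damon and B. Pike, {\em Solvable groups, free divisors and nonisolated matrix singularities I: Towers of free divisors}, Ann. Inst. Fourier {\bf 65} (2015), 1251--1300.

\bibitem{dGMS} I. de Gregorio, D. Mond and C. Sevenheck, {\em Linear free divisors and Frobenius manifolds}, Compos. Math. {\bf 145} (2009), 1305--1350.

\bibitem{dV} A. del Valle Rodr\'iguez, {\em On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors}, arXiv preprint, 2025.

\bibitem{GMNS} M. Granger, D. Mond, A. Nieto-Reyes and M. Schulze, {\em Linear free divisors and the global logarithmic comparison theorem}, Ann. Inst. Fourier {\bf 59} (2009), 811--850.

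\bibitem{GMS} M. Granger, D. Mond and M. Schulze, {\em Free divisors in prehomogeneous vector spaces}, Proc. London Math. Soc. (3) {\bf 102} (2011), 923--950.

\bibitem{Gro} A. Grothendieck, {\em On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES {\bf 29} (1966), 95--103.

\bibitem{HS} G. Hochschild and J.-P. Serre, {\em Cohomology of Lie algebras}, Ann. of Math. (2) {\bf 57} (1953), 591--603.

\bibitem{Pike} B. Pike, {\em Additive relative invariants and the components of a linear free divisor}, arXiv preprint, 2014.

\bibitem{Rin} G. S. Rinehart, {\em Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem{Sai} K. Saito, {\em Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\end{thebibliography}

\end{document}
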